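\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{col}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newenvironment{inproof}{\noindent{\it Proof.}}{\hfill$\blacksquare$\medskip}
\newcommand{\mc}{\operatorname{mc}}

\begin{document}

\title{Sequences of radius $k$ for complete bipartite graphs:\\ a short proof and the exact constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_k(G)$ be the least length of a sequence of vertices of a graph $G$ in which the two ends of each edge occur somewhere at distance at most $k$. D\k{e}bski, Lonc and Rz\k{a}\.{z}ewski proved that $f_k(K_{m,n})$ is asymptotic to $d_k\,mn/k$ and gave close bounds on the constant $d_k$. We give a short, self-contained proof of their theorem, using double counting for the lower bound and a greedy construction for the upper bound. The proof also determines $d_k$ exactly, confirming their conjecture.
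\end{abstract}

\section{Introduction}

\subsection{$k$-radius sequences}

Imagine that a computation has to be performed on each pair from a collection of $n$ large objects, and that only $k+1$ objects fit in the cache. If a newly read object always displaces the oldest one, then two objects meet in the cache when they are read at most $k$ steps apart. An order of reading in which every pair meets is called a {\it $k$-radius sequence}. Such sequences were introduced by Jaromczyk and Lonc \cite{JL}. For fixed $k$, the shortest ones have length $(1+o(1))\frac{n^2}{2k}$. Blackburn \cite{Bl} derived this from the covering theorem of Frankl and R\"odl \cite{FR}, and Jaromczyk, Lonc and Truszczy\'nski \cite{JLT} gave an explicit construction.

\subsection{$k$-radius sequences for graphs}

D\k{e}bski, Lonc and Rz\k{a}\.{z}ewski \cite{DLR} studied the version in which the pairs that must meet are the edges of a graph $G$. A sequence $x_1,\ldots,x_s$ of vertices, with repetitions allowed, {\it covers} an edge $uv$ if $x_i=u$ and $x_j=v$ for some $i,j$ with $|i-j|\le k$. It is a {\it $k$-radius sequence for $G$} if it covers all edges, and $f_k(G)$ is the minimum length of such a sequence.

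Appending a term covers at most $k$ new edges, so $f_k(G)\ge e(G)/k$, where $e(G)$ denotes the number of edges. For complete graphs this is asymptotically the truth. The main theorem of \cite{DLR} shows that for complete bipartite graphs it is off by a constant factor $d_k$, which approaches $1+\frac{\sqrt2}{2}$ as $k$ grows.

The proof in \cite{DLR}, the only one we know of, has three parts. The constant is first defined through cycles of minimum mean weight in a de Bruijn graph. The upper bound on $f_k(K_{m,n})$ is then obtained by applying the Frankl--R\"odl theorem to an auxiliary hypergraph. Finally, the constant is estimated by a case analysis of the runs in an extremal binary sequence. Its exact value was found there for $k\le5$ and conjectured for all $k$.

\subsection{Our contributions}

We prove the theorem without any of these three tools. For a positive integer $k$, put
\begin{equation}\label{def}
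h(t)=2k+1-t-\frac{k(k+1)}{2t},\qquad
\gamma_k=\max_{t\in\{1,\ldots,k\}}h(t),\qquad
d_k=\frac{k}{\gamma_k}.
\end{equation}
The following is \cite[Theorem 1]{DLR}, now with an explicit constant.

\begin{theorem}\label{main}
Fix a positive integer $k$ and $\varepsilon>0$. For all sufficiently large $m$ and $n$,
\[
d_k\frac{mn}{k}\le f_k(K_{m,n})\le(1+\varepsilon)\,d_k\frac{mn}{k}.
\]
The constant $d_k$ satisfies
\begin{equation}\label{bounds}
\frac{k}{2k-\sqrt{2k(k-1)}}\le d_k\le\frac{k+1}{2k-\sqrt{2k(k-1)}}.
\end{equation}
\end{theorem}

As in \cite{DLR}, the lower bound holds for every bipartite graph (Corollary~\ref{lower}). Our upper bound shows that it is asymptotically tight for all dense bipartite graphs (Theorem~\ref{upper}).

There are two ideas. For the lower bound, we count pairs inside windows of $k+1$ consecutive terms. A window whose ends lie in different vertex classes always makes the same contribution, and the other windows are controlled by one charging argument. For the upper bound, no near-perfect covering theorem is needed. As long as a positive fraction of the edges is uncovered, these edges contain a large complete bipartite graph, and on its vertices we can write down an almost optimal piece of the sequence.

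Three ingredients are taken from \cite{DLR}: the passage to binary sequences, the pattern of alternating blocks of equal length, and the rounding of the block length in the proof of (\ref{bounds}). We also use a weak form of the theorem of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, and include its classical proof. Using that theorem to remove copies of a bipartite graph greedily is a standard device in graph decomposition; see, for instance, Pikhurko and Sousa \cite{PS}. The step that we believe to be new is the window count in Proposition~\ref{good}.

\subsection{Related problems}

Let $C_n^k$ be the $k$-th power of the $n$-cycle and let $\mc(C_n^k)$ be the size of its maximum cut. It was shown in \cite{DLR} that $\mc(C_n^k)$ is asymptotic to $kn/d_k$. The same quantity arises in Pfister's work on outer $k$-planar graphs \cite{Pf}, where eigenvalues give $\mc(C_n^k)\le(\frac{5k}{8}+76)n$. Alcon {\it et al.}~\cite{Al} studied maximum cuts in powers of paths and determined them, in particular, for $k\le 5$. Our count gives the following.

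\begin{col}\label{cut}
If $n>2k$, then $\gamma_k(n-2k)\le\mc(C_n^k)\le\gamma_kn$. The upper bound is attained whenever $2t$ divides $n$, where $t$ is a maximizer in (\ref{def}).
\end{col}

\section{Shortest $k$-radius sequences for bipartite graphs}

Throughout, $k$ is fixed and $G$ is a bipartite graph with classes $X$ and $Y$ of sizes $m$ and $n$. We use two other forms of the function $h$, both checked by expanding:
\begin{equation}\label{forms}
h(t)=\frac{k+1}{2}+\frac{(2t-k-1)(k-t)}{2t}
=\frac1t\left(t^2-\frac{(2t-k)(2t-k-1)}{2}\right).
\end{equation}
By the first form, $h(k)=\frac{k+1}{2}$, while $h(t)<\frac{k+1}{2}$ for $1\le t<\frac{k+1}{2}$. So $\gamma_k\ge\frac{k+1}{2}$, and every maximizer $t$ in (\ref{def}) satisfies $\frac{k+1}{2}\le t\le k$.

We begin with the lower bound. Let $(b_i)_{i\in\mathbb Z}$ be a binary sequence with period $s$. Following \cite{DLR}, call a pair of positions $i<j$ {\it good} if $j-i\le k$ and $b_i\ne b_j$. Let $P$ be the number of good pairs per period, that is, counted up to shifts by multiples of $s$.

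\begin{prop}\label{good}
Every binary sequence with period $s$ satisfies $P\le\gamma_ks$.
\end{prop}

\begin{proof}
Consider the {\it windows} $W_i=\{i,\ldots,i+k\}$, and call $W_i$ {\it closed} if $b_i=b_{i+k}$. Let $g_i$ be the number of positions $j\in W_i$ with $b_j\ne b_i$, and let $g_i'$ be the number with $b_j\ne b_{i+k}$. Counting good pairs by their left ends and by their right ends gives $P=\sum_{i=1}^sg_i=\sum_{i=1}^sg_i'$.

If $W_i$ is not closed, each of its positions differs from exactly one of its two ends, so $g_i+g_i'=k+1$. If $W_i$ is closed, then $g_i'=g_i\le k-1$. Writing $C$ for the set of $i\in\{1,\ldots,s\}$ with $W_i$ closed, we obtain
\begin{equation}\label{windows}
P=\frac{k+1}{2}\,s+\sum_{i\in C}\left(g_i-\frac{k+1}{2}\right).
\end{equation}

\begin{clm}\label{charge}
$\displaystyle\sum_{i\in C}\frac{g_i}{k-g_i}\le s$.
\end{clm}

\begin{inproof}
Let every closed window $W_i$, $i\in\mathbb Z$, pay $\frac{1}{k-g_i}$ to each of the $g_i$ positions $j\in W_i$ with $b_j\neq b_i$. The sum in the claim is the amount paid per period, so it is enough to show that each position receives at most $1$.

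Fix $j$, and let $I$ be the set of indices of the windows that pay $j$. Each $a\in I$ satisfies $j-k<a<j$ and $b_a=b_{a+k}=1-b_j$. Now take $i\in I$. Exactly $k-g_i$ of the positions $i,\ldots,i+k-1$ carry the symbol $1-b_j$. Every $a\in I$ supplies one of them, namely $a$ if $a\ge i$ and $a+k$ if $a<i$. These positions are distinct, because the elements of $I$ are distinct modulo $k$. Hence $k-g_i\ge|I|$. Thus each of the $|I|$ payments to $j$ is at most $1/|I|$.
\end{inproof}

For every integer $g$ with $0\le g\le k-1$ we have
\[
g-\frac{k+1}{2}\le\left(\gamma_k-\frac{k+1}{2}\right)\frac{g}{k-g}.
\]
This is obvious for $g=0$. For $g\ge1$ it is the inequality $h(g)\le\gamma_k$, written in the first form of (\ref{forms}). Since $\gamma_k\ge\frac{k+1}{2}$, equation (\ref{windows}) and Claim~\ref{charge} give $P\le\frac{k+1}{2}s+(\gamma_k-\frac{k+1}{2})s=\gamma_ks$.
\end{proof}

\begin{col}\label{lower}
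Every bipartite graph $G$ satisfies $f_k(G)\ge e(G)/\gamma_k$.
\end{col}

\begin{proof}
Take a $k$-radius sequence for $G$ of length $s$. Replace the vertices of $X$ by $0$ and those of $Y$ by $1$, and repeat the result periodically. Each edge yields a good pair inside $\{1,\ldots,s\}$, and different edges yield different pairs. So $e(G)\le P\le\gamma_ks$.
\end{proof}

For the upper bound we need the following well-known fact.

\begin{prop}[K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}]\label{kst}
Fix a positive integer $r$ and $\delta>0$. If $m$ and $n$ are large enough, then every subgraph of $K_{m,n}$ containing no $K_{r,r}$ has at most $2\delta mn$ edges.
\end{prop}

\begin{proof}
Assume $\delta m\ge r$, and call a vertex of $Y$ {\it heavy} if its degree $D$ is at least $\delta m$. The neighborhood of such a vertex has $\binom Dr\ge(\delta m/r)^r$ subsets of size $r$. There are at most $m^r$ subsets of $X$ of size $r$, and each lies in fewer than $r$ neighborhoods. So there are at most $r(r/\delta)^r$ heavy vertices, which is at most $\delta n$ for large $n$. Then the heavy vertices meet at most $\delta mn$ edges, and so do the other vertices of $Y$.
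\end{proof}

\begin{theorem}\label{upper}
Fix $k$ and $\varepsilon>0$. If $m$ and $n$ are large enough, then every subgraph $G$ of $K_{m,n}$ satisfies
\[
f_k(G)\le\frac{e(G)}{\gamma_k}+\varepsilon mn.
\]
\end{theorem}

\begin{proof}
Let $t$ be a maximizer in (\ref{def}), so that $t\le k\le2t-1$. Consider two adjacent blocks of $t$ consecutive positions each. Of the $t^2$ pairs with one position in each block, exactly $2t-d$ are at distance $d$, for $k<d\le2t-1$. By the second form of (\ref{forms}), the number of these pairs at distance at most $k$ is
\begin{equation}\label{blocks}
t^2-\bigl(1+2+\cdots+(2t-k-1)\bigr)=t\,h(t)=t\gamma_k.
\end{equation}

Choose a positive integer $q$ with $\frac{1}{2q-1}\le\frac\varepsilon2$, and start with the empty sequence. As long as the uncovered edges of $G$ contain a copy of $K_{qt,qt}$, split its two sides into blocks $A_1,\ldots,A_q$ and $B_1,\ldots,B_q$ of $t$ vertices each, and append
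\[
A_1\,B_1\,A_2\,B_2\,\ldots\,A_q\,B_q.
\]
This adds $2qt$ terms and, by (\ref{blocks}), covers at least $(2q-1)t\gamma_k$ new edges. When the process stops, the length of the sequence is therefore at most
\[
\frac{2q}{2q-1}\cdot\frac{e(G)}{\gamma_k}\le\frac{e(G)}{\gamma_k}+\frac{\varepsilon}{2}mn.
\]
By Proposition~\ref{kst} with $r=qt$ and $\delta=\varepsilon/8$, at most $\varepsilon mn/4$ edges remain uncovered. For each of them, append its two ends. This costs at most $\varepsilon mn/2$ further terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bounds on $f_k(K_{m,n})$ are Corollary~\ref{lower} and Theorem~\ref{upper}, the latter applied with $\varepsilon/\gamma_k$ in place of $\varepsilon$. It remains to check that the number $d_k$ defined in (\ref{def}) satisfies (\ref{bounds}). This holds for $d_1=1$, so let $k\ge2$ and put
\[
S=\sqrt{2k(k-1)},\qquad R=\sqrt{2k(k+1)+1}.
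\]

Since $S\le 2k-1$, we have $(S+1)^2\le S^2+4k=2k(k+1)$. The AM--GM inequality now gives $\gamma_k\le2k+1-\sqrt{2k(k+1)}\le2k-S$, which is the left inequality in (\ref{bounds}).

The polynomial $x^2-Rx+\frac{k(k+1)}{2}$ has roots $\frac{R-1}{2}$ and $\frac{R+1}{2}$, and the integer $t=\lceil\frac{R-1}{2}\rceil$ lies between them. Thus $t+\frac{k(k+1)}{2t}\le R$. Also $1\le t\le k$, because $1<R<2k+1$. Hence $\gamma_k\ge2k+1-R$. Rationalizing the denominators, we get
\[
d_k\le\frac{k}{2k+1-R}=1+\frac{k}{R+1}
\qquad\text{and}\qquad
\frac{k+1}{2k-S}=1+\frac{S}{2k}.
\]
The right inequality in (\ref{bounds}) follows, since
\[
S(R+1)\ge2k\sqrt{k^2-1}+S\ge2(k^2-1)+2=2k^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cut}]
A cut of $C_n^k$ is a binary sequence with period $n$, and for $n>2k$ its size is $P$. So Proposition~\ref{good} gives the upper bound. For the lower bound, place $\lfloor n/t\rfloor$ consecutive blocks of length $t$ alternately on the two sides of the cut, and the remaining vertices arbitrarily. By (\ref{blocks}), this cuts at least $(\lfloor n/t\rfloor-1)t\gamma_k\ge\gamma_k(n-2k)$ edges. If $2t$ divides $n$, then the last and first blocks contribute another $t\gamma_k$ edges, and the total is $\gamma_kn$.
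\end{proof}

\section{Concluding remarks and open problems}

In \cite{DLR} the constant is written as $d_k=k/(k-a_k)$. Here $a_k$ is the limiting minimum number, per term, of pairs of equal symbols at distance at most $k$ in a cyclic binary sequence. The conjecture made there is that $a_k$ equals
\[
z_k=\min_{k/2\le t\le k+1}\frac{\binom t2+\binom{k-t+1}{2}}{t}.
\]
The fraction is $k-h(t)$. Since the range of $t$ contains the maximizers in (\ref{def}) and $h(k+1)=\frac k2<\gamma_k$, we have $z_k=k-\gamma_k$. Corollary~\ref{cut} gives $a_k=k-\gamma_k$ as well, so the conjecture is true. For $k=1,\ldots,5$, formula (\ref{def}) gives $a_k=0,\frac12,1,\frac43,\frac74$, in agreement with the values listed in \cite{DLR}.

The greedy construction pays for its simplicity with a weak error term, which suggests the following question.

\begin{problem}
Is $f_k(K_{m,n})=mn/\gamma_k+O(m+n)$ for every fixed $k$?
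\end{problem}

Complete multipartite graphs were proposed for study in \cite{DLR}. Neither half of our proof applies to them directly. The identity (\ref{windows}) depends on there being only two symbols, and a dense graph need not contain any fixed non-bipartite graph.

\begin{problem}
Is there a sharp analog of Proposition~\ref{good} for sequences over three or more symbols?
\end{problem}

\end{document}
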